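\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\ag}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{On the largest sets of primes with no singular $S$-units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
F.~Campagna proved that no singular modulus is an $S$-unit when $S$ consists of the primes congruent to $1$ modulo $3$, a set which omits half of all primes. We show that the conclusion holds for a larger set $S$, which omits only $(3+\eps)\log_2x+O(1)$ primes up to $x$. This order of magnitude is optimal: any set with finitely many singular $S$-units omits at least $(1/8-o(1))\log_2x$ of them. Both statements use the zero-free half-plane for Dirichlet $L$-functions recently obtained by OpenAI. We then treat sets defined by congruences, and differences of singular moduli.
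\end{abstract}

\maketitle

\section{INTRODUCTION}

A \textit{singular modulus} is the $j$-invariant of an elliptic curve with complex multiplication. It is an algebraic integer, and the work of Deuring and of Gross and Zagier \cite{GZ} strongly restricts the primes that can divide it. It took longer to show that some prime always does. Answering a question of Masser, Habegger \cite{Hab} proved that only finitely many singular moduli are units, and Bilu, Habegger and K\"uhne \cite{BHK} proved that none is. Li \cite{Li} extended this to differences of singular moduli.

Let now $S$ be a set of rational primes, finite or not. A \textit{singular $S$-unit} is a nonzero singular modulus whose norm has all its prime factors in $S$. Campagna found an infinite set for which there are none.

\begin{thm}[Theorem 1.2 and Corollary 1.3 in \cite{Cam}]\label{Campagna}
Let $S_0$ be the set of primes congruent to $1$ modulo $3$. There are no singular $S_0$-units.
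\end{thm}

Herrero, Menares and Rivera-Letelier \cite{HMR} proved that there are finitely many singular $S$-units when $S$ is finite, and also when $S\setminus S_0$ is finite and does not contain $\{2,3,5\}$. Campagna \cite{Cam2} made this effective for $S=S_0\cup\{\ell\}$, $\ell\geq5$, under the generalized Riemann hypothesis. All these sets omit at least half of the primes. We ask how few primes need to be omitted, and for this purpose we put
$$t_S(x)=\#\{p\leq x:\ p\text{ prime},\ p\notin S\}.$$
Thus $t_{S_0}(x)\sim x/(2\log x)$. Our main theorem determines the smallest possible order of magnitude of $t_S$. Here $\log_2$ is the logarithm in base $2$.

\begin{thm}\label{main}
\begin{enumerate}
\item For every $C>3$ there is a set of primes $S\supseteq S_0$ with
$$t_S(x)\leq C\log_2x+O(1)$$
such that no singular modulus is an $S$-unit.
\item If $S$ is any set of primes with only finitely many singular $S$-units, then
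$$\liminf_{x\to\infty}\frac{t_S(x)}{\log_2x}\geq\frac18.$$
\end{enumerate}
\end{thm}

We have not been able to determine the best constant, which we expect to be $2$ (Remark \ref{constant}).

The proof uses the theorem of OpenAI \cite{OAI} that Dirichlet $L$-functions have no zeros with real part greater than $7/8$. That theorem is at present available as a preprint accompanied by a Lean formalization, and we take it as a black box. Any fixed zero-free half-plane would do, with other values for the constant $1/8$ above and the exponent $97$ below. The next theorem, which is the main step, does not depend on \cite{OAI}.

Let $-D$ be a discriminant. We say that a prime $\ell$ is \textit{missing for $D$} if $\ell\equiv2\bmod3$ and $(-D/\ell)=-1$, but $\ell$ does not divide the norm of the singular moduli of discriminant $-D$. These are primes that Deuring's theory allows in the norm and that nevertheless do not occur.

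\begin{thm}\label{missing}
Let $\delta,\eta>0$ and $Q\geq2$. There are $O_{\delta,\eta}(Q^{3+\eta})$ discriminants $-D$, of any size, for which at least $\delta Q/\log Q$ primes in $(Q,2Q]$ are missing.
\end{thm}

That a given prime is missing for only finitely many $D$ follows from the equidistribution of supersingular reductions of CM curves, proved by Michel \cite{Mic}, Elkies, Ono and Yang \cite{EOY}, and Jetchev and Kane \cite{JK}. For fundamental discriminants, the method of Liu, Masri and Young \cite{LMY}, as sharpened by Petrow and Young \cite{PY}, gives $D\ll\ell^{12+\eps}$. The Lindel\"of hypothesis for twists of modular forms would give $D\ll\ell^{4+\eps}$. We start from the same method, but we count the exceptional discriminants instead of bounding them, and so reach the exponent $3$.

The set in Theorem \ref{main}(1) is chosen at random. One can also write down sets of density arbitrarily close to $1$.

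\begin{thm}\label{explicit}
There is an absolute constant $c_0$ such that, for every integer $q\geq1$, no singular modulus is an $S$-unit for
$$S=S_0\cup\{p>c_0q^{97}:\ p\not\equiv-1\bmod q\}.$$
\end{thm}

Section \ref{prelim} fixes the notation and states the results that we borrow. Theorem \ref{missing} is proved in section \ref{sec:missing} and Theorem \ref{main} in section \ref{sec:main}. In section \ref{sec:congruence} we prove Theorem \ref{explicit} and characterize the sets defined by congruences that have infinitely many singular $S$-units. The short final section deals with $j-1728$ and other differences.

\section{PRELIMINARIES AND NOTATION}\label{prelim}

Our general references are \cite{Cox} and \cite{IK}. The letters $p,\ell$ denote primes. The letter $\eps$ denotes an arbitrarily small positive number, not always the same, on which implied constants may depend.

We write a negative discriminant as $-D=-df^2$, where $-d$ is the discriminant of $K=\Q(\sqrt{-D})$. We put $\chi_D=(-D/\cdot)$ and $\Ocal_f=\Z+f\Ocal_K$. Let $H_D(x)$ be the Hilbert class polynomial and $h_D$ its degree. The singular moduli of discriminant $-D$ are the numbers $j(\ag)$ with $[\ag]\in\Pic(\Ocal_f)$. Their norm is $\pm H_D(0)$, which vanishes only for $D=3$. By Siegel's theorem $h_D\gg D^{1/2-\eps}$. A \textit{genus} is a coset of the squares in $\Pic(\Ocal_f)$, and there are $O(D^\eps)$ genera. Finally, $P_K$ is the set of primes that split neither in $K$ nor in $\Q(\sqrt{-3})$.

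\begin{lem}\label{classical}
\begin{enumerate}
\item If $K\neq\Q(\sqrt{-3})$, every prime factor of $H_D(0)$ lies in $P_K$ and is at most $3D/4$.
\item If $K=\Q(\sqrt{-3})$, then $H_D(0)$ is even.
\item A prime $\ell$ divides $H_D(0)$ if and only if it divides $H_{D\ell^2}(0)$.
\end{enumerate}
\end{lem}

\begin{proof}
For the first assertion of (1) and for (2), see \cite[Corollary 2.3 and Claim 3.1]{Cam}. The bound $3D/4$ is due to Gross and Zagier \cite{GZ}, and to Kaneko \cite{Kan} for arbitrary discriminants; see also \cite{LV}. As for (3), every curve of either discriminant is $\ell$-isogenous to a curve of the other. By Kronecker's congruence their invariants satisfy $(j^\ell-j')(j-j'^\ell)\equiv0\bmod\ell$, so a prime above $\ell$ divides one of them if and only if it divides the other.
\end{proof}

\subsection*{Primes}
Put $\theta=7/8$.

\begin{thm}[Theorem 1.1 in \cite{OAI}]\label{zerofree}
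No Dirichlet $L$-function has a zero with $\Re s>\theta$.
\end{thm}

By the explicit formula it follows that, for every character $\chi$ modulo $q$ and every $x\geq2$,
\begin{equation}\label{PNT}
\sum_{p\leq x}\chi(p)\log p=\delta_\chi x+O\big(x^\theta\log^2(qx)\big),
\end{equation}
where $\delta_\chi$ is $1$ if $\chi$ is principal and $0$ otherwise. The function $(\chi_D^2-\chi_D)/2$ detects the condition $\chi_D=-1$. Hence, for $(a,q)=1$, orthogonality gives
\begin{equation}\label{PNT2}
\sum_{\substack{\ell\leq x,\ \ell\equiv a\bmod q\\ \chi_D(\ell)=-1}}\log\ell=\frac{\kappa x}{2\varphi(q)}+O\big(x^\theta\log^2(qDx)\big),
\end{equation}
with $\kappa=1$ if $d\nmid q$ and $\kappa=1-\chi_d(a)$ if $d\mid q$. Note that $\kappa\geq1$ when $a=-1$.

\subsection*{Supersingular reduction}
We follow \cite{Gro}. Fix a prime $\ell$ and a prime $\mathfrak L$ of $\Qbar$ above it. Let $V$ be the real vector space with basis the supersingular invariants $[\xi]$ in characteristic $\ell$. The invariant $0$ is among them exactly when $\ell\notin S_0$. Let $2w_\xi\leq24$ be the number of automorphisms of the corresponding curve. We give $V$ the inner product for which the $[\xi]$ are orthogonal and $\|[\xi]\|^2=w_\xi$.

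The vector $\mathbf e=\sum_\xi[\xi]/w_\xi$ satisfies $\langle z,\mathbf e\rangle=\deg z$ and $\|\mathbf e\|^2=(\ell-1)/12$. Write $z^0$ for the projection of $z$ to $\mathbf e^\perp$. If $[\xi]$ does not occur in $z$, then $\langle[\xi],z\rangle=0$, and therefore
\begin{equation}\label{gap}
\langle[\xi]^0,z\rangle=-\frac{12\deg z}{\ell-1},\qquad\|z^0\|\geq\frac{|\deg z|}{\ell}.
\end{equation}

Let $\Bcal_\ell$ be the set of normalized newforms $g=\sum\lambda_g(n)\sqrt n\,e^{2\pi in\tau}$ of weight $2$ for $\Gamma_0(\ell)$. It has at most $\ell$ elements, and $|\lambda_g(n)|$ is at most the number of divisors of $n$. The space $\mathbf e^\perp$ has an orthonormal basis $(\phi_g)_{g\in\Bcal_\ell}$ on which the self-adjoint Hecke operators $T_p$, $p\neq\ell$, act by $T_p\phi_g=\lambda_g(p)\sqrt p\,\phi_g$.

Suppose that $\ell$ does not split in $K$ and that $\ell\nmid f$. Let $\psi:\Pic(\Ocal_f)\to\{\pm1\}$ be a character and let $c\mid f$ be its conductor. We regard $\psi$ as a character of $\Pic(\Ocal_{f'})$ for every multiple $f'$ of $c$. With $u_f=\#\Ocal_f^\times/2$ we put
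$$Z_f^\psi=\frac1{u_f}\sum_{[\ag]\in\Pic(\Ocal_f)}\psi(\ag)\,[j(\ag)\bmod\mathfrak L]\in V,$$
and we write $Z_f$ when $\psi$ is trivial. For $\ell\in P_K$, the vector $[0]$ occurs in $Z_f$ if and only if $\ell\mid H_D(0)$.

By genus theory, the representation of $\Gal(\Qbar/\Q)$ induced by $\psi$ is the sum of two real primitive Dirichlet characters $\chi',\chi''$. The product of their conductors divides $dc^2$. For trivial $\psi$ they are $1$ and $\chi_d$. For a cusp form $F$ of weight $k$ and level $q$, put $(F,F)=\int_{\Gamma_0(q)\backslash\mathbb H}|F|^2y^{k-2}\,dx\,dy$. Under Deuring's correspondence the reductions of the $j(\ag)$ are the special points of \cite{Gro}, and Gross's formula takes the following form.

\begin{thm}[Theorem 1.2 in \cite{CST}]\label{Gross}
If $\ell\nmid c$ is inert in $K$ and $g\in\Bcal_\ell$, then
$$\langle Z_c^\psi,\phi_g\rangle^2=\frac{c\sqrt d}{8\pi^2(g,g)}\,L(\half,g\otimes\chi')\,L(\half,g\otimes\chi'').$$
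\end{thm}

\subsection*{Mean values}
The central values above are non-negative \cite{Guo}, and $\ell^{1-\eps}\ll(g,g)\ll\ell^{1+\eps}$ (see \cite{HL} and \cite{IK}). For a real primitive character $\chi$ of conductor $q$ prime to $\ell$, Theorem 1.1 in \cite{PY} gives
\begin{equation}\label{cubic}
\sum_{g\in\Bcal_\ell}L(\half,g\otimes\chi)^3\ll(\ell q)^{1+\eps}.
\end{equation}
For $q=1$ this also follows from \cite{KMV}. We need in addition Heath-Brown's quadratic large sieve \cite{HB}: if the $a_m$ are supported on squarefree $m\leq N$, then
\begin{equation}\label{HB}
\sum_{d\leq Y}\Big|\sum_ma_m\chi_d(m)\Big|^2\ll(YN)^\eps(Y+N)\sum_m|a_m|^2.
\end{equation}
Here and below, sums over $d$ are restricted to fundamental discriminants $-d$. The next lemma is standard. Its last part is an instance of the large sieve of Duke and Kowalski \cite{DK}; see also \cite{TZ}.

\begin{lem}\label{sieve}
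Let $N\geq1$.
\begin{enumerate}
\item A cusp form $F=\sum a(n)e^{2\pi in\tau}$ of weight $k\in\{3/2,2\}$ and level $q$ satisfies $\sum_{n\leq N}|a(n)|^2n^{1-k}\ll(1+N/q)(F,F)$.
\item For complex numbers $\beta_g$ we have
$$\sum_{m\leq N}\Big|\sum_{g\in\Bcal_\ell}\beta_g\lambda_g(m)\Big|^2\ll\ell^\eps(N+\ell)\sum_g|\beta_g|^2.$$
\item Similarly
$$\sum_{m\leq N}\Big|\sum_{Q<\ell\leq2Q}\sum_{g\in\Bcal_\ell}\beta_g\lambda_g(m)\Big|^2\ll(QN)^\eps(N+Q^4)\sum_g|\beta_g|^2.$$
\end{enumerate}
\end{lem}

\begin{proof}
The strip $0<x\leq1$, $y>1/N$ contains $O(1+N/q)$ points of each $\Gamma_0(q)$-orbit \cite[Lemma 2.10]{Iwa}. Integrating $|F|^2y^{k-2}$ over it and using Parseval's identity gives (1). Part (2) is the case $F=\sum\beta_gg$.

For (3), let $g,g'$ be two of the $O(Q^2)$ forms involved. The series $R(s)=\zeta(2s)\sum\lambda_g(m)\lambda_{g'}(m)m^{-s}$ is the product of $L(s,g\times g')$ and of at most two Euler factors, which are holomorphic and bounded for $\Re s\geq\eps$. This $L$-function has conductor $O(Q^4)$. In that half-plane it has a pole only when $g=g'$, at $s=1$ and with residue $O(Q^\eps)$. We move the integral of $R(s)\Gamma(s)N^s$ to $\Re s=\eps$ and apply the convexity bound, obtaining
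$$\sum_{k,m\geq1}\lambda_g(m)\lambda_{g'}(m)e^{-k^2m/N}\ll(QN)^\eps(\mathbf 1_{g=g'}N+Q^2).$$
The left-hand side of (3) is at most $e\sum_{k,m}|\sum_g\beta_g\lambda_g(m)|^2e^{-k^2m/N}$, and it remains to expand the square.
\end{proof}

\section{PROOF OF THEOREM \ref{missing}}\label{sec:missing}

We first remove the conductor, using the usual distribution relations for CM points.

\begin{lem}\label{Hecke}
Let $\ell\nmid f$ be non-split in $K$ and let $\psi$ have conductor $c$. Then
$$\|(Z_f^\psi)^0\|\ll(f/c)^{1/2+\eps}\,\|(Z_c^\psi)^0\|.$$
\end{lem}

\begin{proof}
Let $p\neq\ell$, and let $b$ be a multiple of $c$ prime to $\ell$. Put $m_b=p-\chi_d(p)$ if $p\nmid b$ and $m_b=p$ otherwise. A proper $\Ocal_b$-ideal $\ag$ has $m_b$ sublattices of index $p$ with multiplier ring $\Ocal_{bp}$. They represent each class of $\Pic(\Ocal_{bp})$ above $[\ag]$ exactly $u_b/u_{bp}$ times. If $p\nmid b$, the other sublattices of index $p$ are the $\mathfrak p\ag$ with $\mathfrak p$ an ideal of norm $p$. If $p\mid b$, the only other one is $p\ag\Ocal_{b/p}$. As $T_p$ commutes with reduction,
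$$T_pZ_b^\psi-Z_{bp}^\psi=\begin{cases}\big(\sum_{N\mathfrak p=p}\psi(\mathfrak p)\big)Z_b^\psi&\text{if }p\nmid b,\\ m_{b/p}Z_{b/p}^\psi&\text{if }p\mid b/c,\\ 0&\text{otherwise.}\end{cases}$$
In the last case we used that $\psi$ is non-trivial on the kernel of $\Pic(\Ocal_b)\to\Pic(\Ocal_{b/p})$.

Suppose $p\nmid b/c$ and put $z_k=p^{-k/2}\langle Z_{bp^k}^\psi,\phi_g\rangle$. The relations give $|z_1|\leq4|z_0|$, $|z_2|\leq10|z_0|$ and $z_{k+1}=\lambda_g(p)z_k-z_{k-1}$ for $k\geq2$. Since $\lambda_g(p)\in[-2,2]$, it follows that $|z_k|\leq14k|z_0|$ for $k\geq1$. We apply this to each prime factor of $f/c$ in turn, square, and sum over $g$.
\end{proof}

The following proposition adapts the bound of \cite{LMY} and \cite[\S1.2]{PY} to arbitrary orders and to a single genus.

\begin{prop}\label{twelve}
For every $\eps>0$ there is $c_\eps$ with the following property. If $\chi_D(\ell)=-1$ and $D\geq c_\eps\ell^{12+\eps}$, then every supersingular invariant is the reduction modulo $\mathfrak L$ of some $j(\ag)$ with $[\ag]$ in any prescribed genus. In particular $\ell$ is not missing for $D$.
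\end{prop}

\begin{proof}
Theorem \ref{Gross}, H\"older's inequality and \eqref{cubic} give
$$\|(Z_c^\psi)^0\|^2\ll(\ell D)^\eps\,(dc^2)^{1/2}\,\ell^{-1}\,\ell^{1/3}(\ell^2dc^2)^{1/3}=(\ell D)^\eps(dc^2)^{5/6}.$$
Hence $\|(Z_f^\psi)^0\|\ll(\ell D)^\eps D^{5/12}$ for all real $\psi$, by Lemma \ref{Hecke}. The part $z$ of $Z_f$ coming from one genus is an average of the vectors $\pm Z_f^\psi$, so $\|z^0\|$ satisfies the same bound. On the other hand $\deg z\gg D^{1/2-\eps}$. If some $[\xi]$ does not occur in $z$, then \eqref{gap} gives $D^{1/12}\ll\ell(\ell D)^\eps$.
\end{proof}

We count the discriminants in Theorem \ref{missing} in two ways, according as $D$ is smaller or larger than about $Q^4$. For the small ones we use forms of weight $3/2$.

\begin{prop}\label{small}
An odd prime $\ell$ is missing for $O(\ell X^{1/2}(\ell X)^\eps)$ values $D\leq X$.
\end{prop}

\begin{proof}
We may assume $\ell\equiv2\bmod3$. Gross \cite[\S\S12--13]{Gro} constructs from ternary theta series a Hecke-equivariant linear map $\Theta$ from $\mathbf e^\perp$ to Kohnen's space of cusp forms of weight $3/2$ and level $4\ell$. When $\chi_D(\ell)=-1$, the $D$-th coefficient of $\Theta(z)$ is $\sum_{b\mid f}\langle z,Z_b\rangle$. This is \cite[Proposition 12.9]{Gro}, combined with the correspondence between CM lifts and conjugate pairs of optimal embeddings (see \cite{CJ}). We claim that $F=\Theta([0]^0)$ satisfies $(F,F)\ll\ell^\eps$.

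Write $[0]^0=\sum_g\gamma_g\phi_g$. For $K=\Q(\sqrt{-3})$ we have $Z_1=[0]/3$, so the third coefficient of $\Theta\phi_g$ is $\gamma_g/3$. By Theorem \ref{Gross},
$$\gamma_g^2\asymp L(\half,g)L(\half,g\otimes\chi_3)/(g,g).$$
Suppose $\gamma_g\neq0$. Then $L(\half,g)\neq0$, so the Atkin--Lehner eigenvalue of $g$ is $-1=\chi_3(\ell)$, and $\Theta\phi_g$ is a nonzero eigenform corresponding to $g$. Kohnen's formula \cite[Corollary 1]{Koh} therefore applies and gives
$$\gamma_g^2\asymp(\Theta\phi_g,\Theta\phi_g)\,L(\half,g\otimes\chi_3)/(g,g).$$
The constants in both formulas are absolute, so $(\Theta\phi_g,\Theta\phi_g)\asymp L(\half,g)$. The forms $\Theta\phi_g$ are mutually orthogonal. By H\"older's inequality and \eqref{cubic},
$$(F,F)\ll\ell^{-1+\eps}\sum_gL(\half,g)^2L(\half,g\otimes\chi_3)\ll\ell^\eps,$$
as claimed.

Let $a(n)$ be the coefficients of $F$. If $\ell$ is missing for $D$, then M\"obius inversion and \eqref{gap} give
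$$\sum_{b\mid f}\mu(f/b)a(db^2)=\langle[0]^0,Z_f\rangle=-\frac{12h_D}{u_f(\ell-1)},$$
whence $\sum_{b\mid f}a(db^2)^2\gg D^{1-\eps}\ell^{-2}$. Let $Y\geq\ell$. An integer $n$ equals $db^2$ with $b\mid f$ for at most $(2Y/n)^{1/2}$ values $D\leq2Y$. By Lemma \ref{sieve}(1), the number of $D\in(Y,2Y]$ for which $\ell$ is missing is thus
$$\ll\frac{\ell^2}{Y^{1-\eps}}\sum_{n\leq2Y}a(n)^2\Big(\frac Yn\Big)^{1/2}\ll\ell Y^{1/2}(\ell Y)^\eps.$$
We sum dyadically and count the values $D\leq\ell$ trivially.
\end{proof}

For the large discriminants we average over $\ell$. Until the end of the section $Q$ is large and $\ell$ runs over the primes in $(Q,2Q]$. Put $\omega_g=L(\half,g)/(g,g)$, so that $\sum_{g\in\Bcal_\ell}\omega_g^2\ll Q^{-1+\eps}$ by \eqref{cubic}, and define
$$M(d)=\frac1Q\sum_{\ell\nmid d}\ \sum_{g\in\Bcal_\ell}\omega_gL(\half,g\otimes\chi_d).$$

\begin{lem}\label{variance}
Let $1\leq Y\leq Q^{13}$. There are numbers $G(d)\geq0$, for $Y<d\leq2Y$, such that
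$$M(d)\leq G(d)+O(Q^\eps)\qquad\text{and}\qquad\sum_{Y<d\leq2Y}G(d)^2\ll Q^\eps\Big(\frac YQ+QY^{1/2}\Big).$$
\end{lem}

\begin{proof}
If $\omega_g\neq0$, then $g$ has root number $1$. For $\ell\nmid d$ the twist $g\otimes\chi_d$ then has level $\ell d^2$ and root number $-\chi_d(\ell)$. We use the unbalanced approximate functional equation
$$L(\half,g\otimes\chi_d)=\sum_{n\geq1}\frac{\lambda_g(n)\chi_d(n)}{\sqrt n}\Big(\chi_d(\ell)^2e^{-2\pi n/(d\ell)}-\chi_d(\ell)e^{-2\pi n/d}\Big).$$
Its right-hand side vanishes when $\ell\mid d$, so after inserting it in $M(d)$ we may sum over all $\ell$.

Write $n=km$ with $k$ squarefull, $m$ squarefree and $(k,m)=1$. In the term containing $\chi_d(\ell)^r$, $r\in\{1,2\}$, we restrict to $k,m\leq YQ^{r-1+\eps}$, with a total error $O(1)$. We then separate the variables by means of $e^{-t}=\frac1{2\pi i}\int_{(\eps)}\Gamma(s)t^{-s}ds$ and split the range of $m$ dyadically. We have $\lambda_g(k)\ll Q^\eps$ and $\sum_kk^{-1/2}\ll Q^\eps$. Hence $M(d)$ is bounded by $O(1)$ plus $O(Q^\eps)$ times an average of quantities $|P(d)|$, where
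$$P(d)=\frac1Q\sum_\ell\chi_d(\ell)^r\sum_{N/2<m\leq N}b_\ell(m)\chi_d(m),\qquad b_\ell(m)=\frac{\alpha_m}{\sqrt m}\sum_{g\in\Bcal_\ell}\beta_g\lambda_g(m).$$
The average is over $r,k,s,N$, with respect to a probability measure independent of $d$. The coefficients are also independent of $d$. They satisfy $|\beta_g|\leq\omega_g$ and $|\alpha_m|\leq\mu(m)^2$, and $1\leq N\ll YQ^{r-1+\eps}$.

Denoting by $\|\cdot\|$ the Euclidean norm in $m$, we get from Lemma \ref{sieve}
\begin{equation}\label{norms}
\|b_\ell\|^2\ll Q^\eps\Big(\frac1Q+\frac1N\Big),\qquad\Big\|\sum_\ell b_\ell\Big\|^2\ll Q^\eps\Big(1+\frac{Q^4}N\Big).
\end{equation}
If $N\leq Q$, the first bound and the Cauchy--Schwarz inequality give $P(d)\ll Q^\eps$. We let $G(d)$ be the contribution of the terms with $N>Q$. By convexity, it suffices to prove the stated mean square bound for each such $P$. For these terms $\|b_\ell\|^2\ll Q^{-1+\eps}$, so that by \eqref{HB}
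\begin{equation}\label{single}
\sum_{d\leq2Y}\Big|\sum_mb_\ell(m)\chi_d(m)\Big|^2\ll Q^{-1+\eps}(Y+N).
\end{equation}

\textbf{Case 1: $r=1$.} Here $N\ll YQ^\eps$. The Cauchy--Schwarz inequality in $\ell$ and \eqref{single} give $\sum_d|P(d)|^2\ll YQ^{-1+\eps}$.

\textbf{Case 2: $r=2$.} Here $N\ll YQ^{1+\eps}$, and we write $\chi_d(\ell)^2=1-\mathbf 1_{\ell\mid d}$. Only $O(1)$ of the primes $\ell$ divide a given $d$. By \eqref{single}, the term $\mathbf 1_{\ell\mid d}$ therefore contributes $\ll Q^{-2+\eps}(Y+N)\ll YQ^{-1+\eps}$ to the mean square. For the term $1$ we apply \eqref{HB} to $\sum_\ell b_\ell$. Its squared norm is bounded by \eqref{norms}, and is also $O(Q^{1+\eps})$ by the triangle inequality. This term thus contributes
$$\ll Q^\eps\,\frac{Y+N}{Q^2}\min\Big(Q,1+\frac{Q^4}N\Big)\ll Q^\eps\Big(\frac YQ+\frac N{Q^2}+\min\Big(\frac NQ,Q^2\Big)\Big).$$
The last minimum is at most $(NQ)^{1/2}\ll Q^{1+\eps}Y^{1/2}$, and the lemma follows.
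\end{proof}

\begin{proof}[Proof of Theorem \ref{missing}]
By Proposition \ref{twelve} we may assume that $Q$ is large and that every $D$ to be counted is at most $Q^{13}$. We take $\eps$ small in terms of $\eta$. By Proposition \ref{small} there are $O(Q^{4+\eta/2+\eps})$ pairs $(\ell,D)$ with $D\leq Q^{4+\eta}$ and $\ell$ missing for $D$. Dividing by $\delta Q/\log Q$, we see that this range contributes $O(Q^{3+\eta})$.

Let now $D>Q^{4+\eta}$. If $\ell$ is missing for $D$, then \eqref{gap}, Lemma \ref{Hecke} and Theorem \ref{Gross} give
$$\frac{D^{1-\eps}}{\ell^2}\ll\|Z_f^0\|^2\ll f^{1+\eps}\sqrt d\sum_{g\in\Bcal_\ell}\omega_gL(\half,g\otimes\chi_d).$$
We sum over the missing primes. All terms of $M(d)$ are non-negative, so $D^{1/2}\ll Q^{2+\eps}M(d)$. In particular $M(d)\geq Q^{\eta/3}$. If $Y<d\leq2Y$, Lemma \ref{variance} now shows that $G(d)\geq1$ and
$$1\leq f\ll Q^{2+\eps}Y^{-1/2}G(d).$$
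We may square this bound or multiply it by $G(d)$. So the number of possible $f$ for a given $d$ is $\ll Q^\eps G(d)^2\min(Q^4/Y,\,Q^2/Y^{1/2})$. Summing over $d\in(Y,2Y]$ we obtain
$$\ll Q^\eps\Big(\frac YQ\cdot\frac{Q^4}Y+QY^{1/2}\cdot\frac{Q^2}{Y^{1/2}}\Big)\ll Q^{3+\eps}$$
discriminants. There are $O(\log Q)$ dyadic ranges for $d$, and the theorem is proved.
\end{proof}

\section{PROOF OF THEOREM \ref{main}}\label{sec:main}

The idea for the first part is to omit one random prime from each interval $(\rho^n,\rho^{n+1}]$. Such a prime divides $H_D(0)$ with probability at least about $1/2$, until we reach the first interval in which many primes are missing for $D$. Theorem \ref{missing} says that few discriminants reach that interval early.

\begin{proof}[Proof of Theorem \ref{main}(1)]
Put $\rho=2^{1/C}$. Since $\rho^3<2$, we can fix $0<\eta<1/4$ with
\begin{equation}\label{choice}
\rho^{3+\eta}(\half+2\eta)<1.
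\end{equation}
In this proof constants may depend on $\rho$ and $\eta$. Let $B_n$ be the set of primes $\ell\equiv2\bmod3$ in $(\rho^n,\rho^{n+1}]$. Fix $n_1\geq2$ such that $\#B_n\gg\rho^n/n$ for $n\geq n_1$. By \eqref{PNT2} with $q=3$ and $a=-1$, there is a constant $A$ such that
\begin{equation}\label{inert}
\#\{\ell\in B_m:\chi_D(\ell)=-1\}\geq(\half-\eta)\#B_m\qquad\text{for }m\geq A\log\log(3D).
\end{equation}

Call $n\geq n_1$ \textit{bad} for $D$ if more than $\eta\#B_n$ primes of $B_n$ are missing for $D$. If $D>3$, then $H_D(0)\neq0$, so by \eqref{inert} all large $n$ are bad for $D$. Let $n(D)$ be the least one. By Theorem \ref{missing} with $Q=\rho^n$, there are $O(\rho^{(3+\eta)n})$ values of $D$ with $n(D)=n$. By Proposition \ref{twelve} they all satisfy $\log D\ll n$.

Choose $\ell_m\in B_m$ uniformly and independently for all $m\geq n_1$. Let $E_D$ be the event that no $\ell_m$ divides $H_D(0)$. Suppose that $n(D)=n$. If $\max(n_1,A\log\log(3D))\leq m<n$, then \eqref{inert} holds and $m$ is not bad. So $\ell_m$ divides $H_D(0)$ with probability at least $\half-2\eta$. There are at least $n-O(\log n)$ such indices $m$, and therefore
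$$\sum_{D>3}\mathbb P(E_D)\ll\sum_{n\geq n_1}\rho^{(3+\eta)n}(\half+2\eta)^n\,n^{O(1)}<\infty$$
by \eqref{choice}. By the Borel--Cantelli lemma we can fix the $\ell_m$ so that only finitely many $E_D$ occur. For each of these $D$, Theorem \ref{Campagna} provides a prime $p_D\notin S_0$ dividing $H_D(0)$.

Let $S$ consist of all primes other than the $\ell_m$ and the $p_D$. Then $S\supseteq S_0$, and the norm of every nonzero singular modulus has a prime factor outside $S$. Since $\ell_m>2^{m/C}$, we have $t_S(x)\leq C\log_2x+O(1)$.
\end{proof}

The second part is a quantitative form of the argument of \cite[Propositions 4.1 and 4.4]{Cam}.

\begin{proof}[Proof of Theorem \ref{main}(2)]
Suppose that $t_S(x)\leq\gamma\log_2x$ for some $\gamma<1-\theta$ and arbitrarily large $x$. For such an $x$, let $\ell_1,\dots,\ell_k$ be the odd primes up to $x$ that are not in $S$. Let $W$ be the set of primes $p\leq x$ with $p\equiv7\bmod8$ and $(-p/\ell_i)=1$ for all $i$. These conditions define a coset of index $2^{k+2}$ in the units modulo $8\ell_1\cdots\ell_k$, and the logarithm of this modulus is $O(\log^2x)$. Averaging \eqref{PNT} over the characters that detect the coset, we find
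$$\sum_{p\in W}\log p=\frac x{2^{k+2}}+O(x^\theta\log^4x)\gg x^{1-\gamma}.$$
Thus $\#W$ is unbounded. For $p\in W$, every prime up to $x$ outside $S$ splits in $\Q(\sqrt{-p})$. By Lemma \ref{classical}(1), the prime factors of $H_p(0)$ are smaller than $x$ and do not split in that field, so they lie in $S$. Hence there are infinitely many singular $S$-units.
\end{proof}

\begin{remark}\label{constant}
The lower bound obtained is $1-\theta$. The generalized Riemann hypothesis for Dirichlet $L$-functions, announced in \cite{Liu} and not used here, would raise it to $1/2$.

We expect the infimum of the admissible $C$ in Theorem \ref{main}(1) to be $2$, for the following heuristic reason. There are about $D^{1/2}$ singular moduli of discriminant $-D$ and about $\ell/12$ supersingular invariants, so a prime much larger than $D^{1/2}$ should rarely divide $H_D(0)$. Each smaller omitted prime should divide it with probability $1/2$. If $t_S(x)\sim C\log_2x$, a discriminant then escapes all omitted primes with probability about $D^{-C/2}$, and this is summable exactly when $C>2$. We can prove neither half of this prediction.
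\end{remark}

\section{SOME REMARKS ON SETS DEFINED BY CONGRUENCES}\label{sec:congruence}

\begin{proof}[Proof of Theorem \ref{explicit}]
Fix $\alpha$ with $8/97<\alpha<1/12$ and let $c_0$ be large. Suppose first that $D>c_0q^{97}$, and apply \eqref{PNT2} with modulus $3q$, $a=-1$ and $x=D^\alpha$. The main term is $\gg xD^{-1/97}$ and the error is $O(xD^{-\alpha/8}\log^2D)$. So there is a prime $\ell\leq D^\alpha$ with $\ell\equiv-1\bmod3q$ and $\chi_D(\ell)=-1$. It is not in $S$, and it divides $H_D(0)$ by Proposition \ref{twelve}.

If instead $3<D\leq c_0q^{97}$, then by Theorem \ref{Campagna} and Lemma \ref{classical} the integer $H_D(0)$ has a prime factor outside $S_0$ which is at most $D$. This prime is not in $S$ either.
\end{proof}

Call $S$ a \textit{congruence set} if there is $q$ such that, for all large primes $p$, whether $p$ belongs to $S$ depends only on $p$ modulo $q$. In \cite[\S4]{Cam} it is asked whether other infinite sets than $S_0$ have finitely many singular $S$-units. Among congruence sets, they can all be described.

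\begin{prop}
A congruence set $S$ has infinitely many singular $S$-units if and only if there is a singular $S$-unit whose CM field $K$ satisfies $K\neq\Q(\sqrt{-3})$ and $\#(P_K\setminus S)\leq1$.
\end{prop}

\begin{proof}
Suppose that such a singular $S$-unit exists, with discriminant $-D$, and that $P_K\setminus S\subseteq\{\ell\}$. By parts (1) and (3) of Lemma \ref{classical}, all singular moduli of discriminant $-D\ell^{2n}$ are $S$-units.

Conversely, suppose that there are infinitely many singular $S$-units. If $S$ omits only finitely many primes outside $S_0$, choose $K\neq\Q(\sqrt{-3})$ in which all of them split. Then $P_K\subseteq S$, and every singular modulus with CM field $K$ is an $S$-unit.

Otherwise we may assume that $3\mid q$ and that $S$ omits all large primes in some invertible class $a$ modulo $q$ with $a\equiv2\bmod3$. If $d\nmid q$ and $D$ is large, \eqref{PNT2} gives a prime $\ell\equiv a\bmod q$ between $D^{1/14}$ and $D^{1/13}$ with $\chi_D(\ell)=-1$. It divides $H_D(0)$ by Proposition \ref{twelve}. Hence infinitely many singular $S$-units have the same CM field $K$.

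Let $f$ be the conductor of one of them, let $\ell\in P_K\setminus S$, and let $b$ be the part of $f$ prime to $\ell$. By Lemma \ref{classical}(3), the vector $[0]$ does not occur in $Z_b$. We have $\deg Z_b\geq\varphi(b)\deg Z_1$ and $\|Z_1^0\|\ll\deg Z_1$. So \eqref{gap} and Lemma \ref{Hecke} give $\varphi(b)\ll\ell b^{1/2+\eps}$, and $b$ is bounded. Two distinct primes in $P_K\setminus S$ would therefore bound $f$. Thus $\#(P_K\setminus S)\leq1$. This also excludes $K=\Q(\sqrt{-3})$, for which $P_K$ contains all primes in the class $a$.
\end{proof}

One exceptional prime does have to be allowed. If $S=P_{\Q(i)}\setminus\{11\}$, then $1728$ is an $S$-unit, and so are all singular moduli of discriminant $-4\cdot11^{2n}$.

\section{THE CASE OF DIFFERENCES}

The analogue of Theorem \ref{Campagna} for $j-1728$ is \cite[Corollary 6.3]{Cam}. If we give up the constant $3$, a single set $S$ works for $j$, for $j-1728$ and for many other differences.

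\begin{thm}
There is a set of primes $S$ with $t_S(x)\ll\log x$ such that $j-j'$ is not an $S$-unit whenever $j,j'$ are singular moduli with different CM fields, or $j$ is any singular modulus and $j'\in\{0,1728\}$.
\end{thm}

\begin{proof}
Let $j,j'$ have CM fields $K\neq K'$ and discriminants $-D,-D'$ with $D\geq D'$. We first check that, for every $\sigma\in\Gal(\Qbar/K)$, some automorphism of $\Qbar$ acts as $\sigma^2$ on $K(j)$ and fixes $j'$. Recall that $K(j)$ and $K'(j')$ are generalized dihedral over $\Q$. If $\sigma$ is non-trivial on $K'$, then $\sigma^2$ itself fixes $j'$. Otherwise take $\sigma\tau\sigma^{-1}\tau^{-1}$, where $\tau$ is trivial on $K'$ and non-trivial on $K$. Hence $\tilde\jmath-j'$ is conjugate to $j-j'$ for every $\tilde\jmath$ in the genus of $j$. If $D$ is large, Proposition \ref{twelve} now shows that every prime $\ell\leq D^{1/13}$ with $\chi_D(\ell)=\chi_{D'}(\ell)=-1$ divides the norm of $j-j'$.

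Let $X=2^{2^n}$ be large, and consider the at most $X^2$ pairs $(D,D')$ as above with $X^{1/2}<D\leq X$. The characters $\chi_D$, $\chi_{D'}$ and $\chi_D\chi_{D'}$ are non-principal. By \eqref{PNT}, for each pair at least one fifth of the primes in $(X^{1/27},2X^{1/27}]$ satisfy the conditions just stated. So in any collection of pairs, some prime of this interval serves at least a fifth of them. Choosing greedily, we serve all pairs with $O(\log X)$ primes.

Omit these primes from $S$ for all large $n$. The number omitted up to $x$ is $\ll\sum_{2^n\leq27\log_2x}2^n\ll\log x$. Finitely many pairs $(j,j')$ remain. None of their differences is a unit \cite[Corollary 1.3]{Li}, and we omit one prime factor of each norm. Finally we omit $2$. By \cite[Claims 3.1 and 6.2]{Cam}, it divides the norm of $j-j'$ when $j'\in\{0,1728\}$ and $K=K'$.
\end{proof}

By Theorem \ref{main}(2) the order $\log x$ is again optimal. Our argument does not cover arbitrary differences of singular moduli with the same CM field.

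\begin{thebibliography}{99}

\bibitem{BHK} Yu. Bilu, P. Habegger and L. K\"uhne, \emph{No singular modulus is a unit}, Int. Math. Res. Not. (2020); arXiv:1805.07167.

\bibitem{CST} L. Cai, J. Shu and Y. Tian, \emph{Explicit Gross--Zagier and Waldspurger formulae}, Algebra Number Theory \textbf{8} (2014); arXiv:1408.1733.

\bibitem{Cam} F. Campagna, \emph{On singular moduli that are $S$-units}, Manuscripta Math. \textbf{166} (2021); arXiv:1904.08958.

\bibitem{Cam2} F. Campagna, \emph{Effective bounds on differences of singular moduli that are $S$-units}, Math. Proc. Cambridge Philos. Soc. \textbf{174} (2023); arXiv:2102.06396.

\bibitem{CJ} C. Cornut and D. Jetchev, \emph{Liftings of reduction maps for quaternion algebras}, Bull. Lond. Math. Soc. \textbf{45} (2013); arXiv:1012.0725.

\bibitem{Cox} D. A. Cox, \emph{Primes of the form $x^2+ny^2$}, 2nd ed., Wiley, 2013.

\bibitem{DK} W. Duke and E. Kowalski, \emph{A problem of Linnik for elliptic curves and mean-value estimates for automorphic representations}, Invent. Math. \textbf{139} (2000).

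\bibitem{EOY} N. Elkies, K. Ono and T. Yang, \emph{Reduction of CM elliptic curves and modular function congruences}, Int. Math. Res. Not. (2005); arXiv:math/0512350.

\bibitem{Gro} B. H. Gross, \emph{Heights and the special values of $L$-series}, in: Number theory (Montreal, 1985), CMS Conf. Proc. \textbf{7}, 1987.

\bibitem{GZ} B. H. Gross and D. Zagier, \emph{On singular moduli}, J. Reine Angew. Math. \textbf{355} (1985).

\bibitem{Guo} J. Guo, \emph{On the positivity of the central critical values of automorphic $L$-functions for $GL(2)$}, Duke Math. J. \textbf{83} (1996).

\bibitem{Hab} P. Habegger, \emph{Singular moduli that are algebraic units}, Algebra Number Theory \textbf{9} (2015).

\bibitem{HB} D. R. Heath-Brown, \emph{A mean value estimate for real character sums}, Acta Arith. \textbf{72} (1995).

\bibitem{HMR} S. Herrero, R. Menares and J. Rivera-Letelier, \emph{There are at most finitely many singular moduli that are $S$-units}, Compos. Math. \textbf{160} (2024); arXiv:2102.05041.

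\bibitem{HL} J. Hoffstein and P. Lockhart, \emph{Coefficients of Maass forms and the Siegel zero}, Ann. of Math. \textbf{140} (1994).

\bibitem{Iwa} H. Iwaniec, \emph{Spectral methods of automorphic forms}, 2nd ed., Amer. Math. Soc., 2002.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc., 2004.

\bibitem{JK} D. Jetchev and B. Kane, \emph{Equidistribution of Heegner points and ternary quadratic forms}, Math. Ann. \textbf{350} (2011).

\bibitem{Kan} M. Kaneko, \emph{Supersingular $j$-invariants as singular moduli mod $p$}, Osaka J. Math. \textbf{26} (1989).

\bibitem{Koh} W. Kohnen, \emph{Fourier coefficients of modular forms of half-integral weight}, Math. Ann. \textbf{271} (1985).

\bibitem{KMV} E. Kowalski, P. Michel and J. VanderKam, \emph{Mollification of the fourth moment of automorphic $L$-functions and arithmetic applications}, Invent. Math. \textbf{142} (2000).

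\bibitem{LV} K. Lauter and B. Viray, \emph{On singular moduli for arbitrary discriminants}, Int. Math. Res. Not. (2015); arXiv:1206.6942.

\bibitem{Li} Y. Li, \emph{Singular units and isogenies between CM elliptic curves}, Compos. Math. \textbf{157} (2021); arXiv:1810.13214.

\bibitem{Liu} B. Liu, \emph{On a complete written proof of the Generalized Riemann Hypothesis for Dirichlet $L$-functions}, preprint, arXiv:2611.38136.

\bibitem{LMY} S.-C. Liu, R. Masri and M. P. Young, \emph{Rankin--Selberg $L$-functions and the reduction of CM elliptic curves}, Res. Math. Sci. \textbf{2} (2015).

\bibitem{Mic} P. Michel, \emph{The subconvexity problem for Rankin--Selberg $L$-functions and equidistribution of Heegner points}, Ann. of Math. \textbf{160} (2004).

\bibitem{OAI} OpenAI, \emph{The Quasi-Riemann Hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint, 30 September 2026, github.com/openai/math.

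\bibitem{PY} I. Petrow and M. P. Young, \emph{A generalized cubic moment and the Petersson formula for newforms}, Math. Ann. \textbf{373} (2019); arXiv:1608.06854.

\bibitem{TZ} J. Thorner and A. Zaman, \emph{An unconditional $GL_n$ large sieve}, Adv. Math. \textbf{378} (2021).

\end{thebibliography}

\end{document}
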